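\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{tikz}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks]{hyperref}

\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[numberlike=theorem]{lemma}
\declaretheorem[name=Open Question]{oq}
\declaretheorem[numberlike=theorem,style=definition]{definition}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1}\ }

\title{Why do shortest paths force large edge weights?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bernstein, Bodwin, and Wein proved that some $n$-node graphs, directed or
undirected, need aspect ratio $2^{\Omega(n)}$ in every reweighting that
preserves their shortest paths, even approximately. We give simpler proofs,
each of which covers the exact and approximate versions at once.
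\begin{itemize}
\item For directed graphs and any stretch, two new nodes double a roundtrip
distance. The proof uses only the triangle inequality and the fact that short
paths avoid very heavy edges.
\item For undirected graphs, three new nodes double a distance. We iterate a
five-edge gadget of Lin in a different way and analyze it with one Lipschitz
function. This also raises the stretch from $13/12$ to any constant below the
golden ratio.
\end{itemize}
A third short argument improves their lower bound for two-sided stretch in
DAGs, raising the exponent from $\Omega(\sqrt n)$ to $\Omega(n)$.
\end{abstract}

\section{Introduction}

Many shortest path algorithms slow down when the edge weights of the input
span many scales. One might hope to remove this cost in advance, by moving the
weights into a narrow range while keeping the same routes optimal. Bernstein,
Bodwin, and Wein \cite{BBW24} formalized this hope as follows.

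\begin{definition}[Aspect Ratio and Preservers \cite{BBW24}]
Let $G=(V,E,w)$ and $H=(V,E,w_H)$ be two positive weightings of one graph.
The \emph{aspect ratio} of $H$ is $\max_e w_H(e)/\min_e w_H(e)$.
For $\alpha\ge1$, an $s\leadsto t$ path $\pi$ is \emph{$\alpha$-short in $G$}
if $w(\pi)\le\alpha\cdot\dist_G(s,t)$. We call $H$ an
\emph{$\alpha$-stretch preserver} of $G$ if all shortest paths of $H$ are
$\alpha$-short in $G$. The \emph{exact} case is $\alpha=1$.
\end{definition}

Their main theorem is that preservers can require aspect ratio
$2^{\Omega(n)}$. It holds for directed graphs with any stretch, and for
undirected graphs with stretch at most $13/12$. This paper is about its proof.

\paragraph{Main Question:} \emph{How little do we need to know about the
shortest paths of a graph to see that they force exponential aspect ratio?}

\subsection{Exact and Approximate Preservers}

For directed graphs, it is enough to know that they avoid very heavy edges.

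\begin{restatable}[Directed graphs]{theorem}{thmdir}\label{thm:dir}
For every $\alpha\ge1$ and $n\ge2$, some $n$-node directed graph has no
$\alpha$-stretch preserver of aspect ratio less than
$2^{\lfloor n/2\rfloor-1}/n$.
\end{restatable}

Here $\alpha$ may depend on $n$. For undirected graphs, it is enough to know
one node on each of the relevant paths. Let $\varphi=(1+\sqrt5)/2\approx1.618$.

\begin{restatable}[Undirected graphs]{theorem}{thmundir}\label{thm:undir}
For every $1\le\alpha<\varphi$ and $n\ge3$, some $n$-node undirected graph has
no $\alpha$-stretch preserver of aspect ratio less than
$2^{\lfloor n/3\rfloor-1}$.
\end{restatable}

These two statements contain all four lower bounds of \cite{BBW24} for general
graphs: directed and undirected, exact and approximate.\footnote{Both proofs
use only that, for each reachable pair of nodes, \emph{some} shortest path of
$H$ is $\alpha$-short in $G$. They therefore also cover the other convention
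for ties in \cite{BBW24}, under which all shortest paths of $G$ must stay
shortest in $H$.}

\subsection{Preservers with Two-Sided Stretch}

Call $H$ an \emph{$(\alpha_H\to\alpha_G)$-stretch preserver} of $G$ if every
path that is $\alpha_H$-short in $H$ is $\alpha_G$-short in $G$. The remaining
exponential lower bound of \cite{BBW24} is $\alpha_H^{\Omega(\sqrt n)}$ for
DAGs in this model, proved by induction on a grid. Replacing the grid with the
square of a path shortens the proof and gives $\alpha_H^{\Omega(n)}$ for fixed
$\alpha_H$.

\begin{restatable}[Two-sided stretch in DAGs]{theorem}{thmdag}\label{thm:dag}
For all $\alpha_H,\alpha_G>1$ and $n\ge4$, some $n$-node DAG has no
$(\alpha_H\to\alpha_G)$-stretch preserver of aspect ratio less than
$\alpha_H^{\lfloor(n-4)/3\rfloor}/n$.
\end{restatable}

\subsection{Discussion: Relation to Earlier Proofs}\label{sec:prior}

The closest earlier work is the following.

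\begin{itemize}
\item Bernstein, Bodwin, and Wein \cite{BBW24} stack directed triangles of
alternating orientation, or undirected pentagons joined by a twisted matching.
They designate three or five paths per level, prove each uniquely shortest,
pair each with a competitor, and sum the resulting inequalities around the
cycle. For stretch they change the weights and repeat the verification. From
them we take the plan of geometrically weighted levels with one doubling per
level. The idea in Section~\ref{sec:undir} of making a path descend at its
first step is also theirs.

\item Lin \cite[Appendix B.2]{Lin26} gives a short proof for exact shortest
paths in bidirected planar graphs. Its weights are symmetric, so it applies to
undirected graphs too. Each step attaches three nodes and five bidirected edges
to two terminals, and designates four paths and their reversals. An induction
over detours shows that these are uniquely shortest, and three comparisons then
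double the roundtrip distance between the terminals. That argument does not
treat stretch. By a much larger construction, Lin also obtains
$2^{\Omega(n^2)}$ in the exact directed case, which we do not reprove.

\item Wang and Wein \cite{WW26} prove exponential lower bounds for
\emph{integer} reweightings of DAGs. They and Lin both work with differences of
distances to two fixed nodes, as we do in Section~\ref{sec:undir}.
\end{itemize}

Our directed proof tracks a roundtrip distance, as Lin's does, but its two-node
gadget is new as far as we know. It needs no designated paths, no uniqueness
proof, and no competitors, and all edges of a level get the same weight.

Our undirected gadget is not new: its five edges and the routes it forces are
those of Lin's step, so the gain over Lin is smaller here and lies in the
analysis. In the notation of Section~\ref{sec:undir}, Lin continues from the
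pair $(v_{i-1},m_i)$. We continue from $(u_i,v_i)$, and we make each level
negligible compared with the next. Two one-line estimates then replace the
induction over detours and give the stretch bound as well. The doubling follows
from the values of one function at three nodes.

\subsection{An Open Problem}

It is asked in \cite{BBW24} whether constant stretch allows polynomial aspect
ratio in undirected graphs. Theorem~\ref{thm:undir} narrows the question but
does not settle it.

\begin{oq}
Is there a constant $\alpha\ge\varphi$ for which all undirected graphs have
$\alpha$-stretch preservers of polynomial aspect ratio?
\end{oq}

\subsection{Organization and Conventions}

Sections~\ref{sec:dir}, \ref{sec:undir}, and \ref{sec:dag} prove the three
theorems. They are independent of each other and rely on no cited result. In
each, $H$ is an arbitrary preserver of the constructed graph $G$, with smallest
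and largest edge weights $h_{\min}$ and $h_{\max}$. We write $d=\dist_H$.
Each construction takes $n$ in one residue class, and the other values of $n$
follow by adding at most two isolated nodes.

\section{Warm Up: Directed Graphs}\label{sec:dir}

\thmdir*

\paragraph{High-Level Approach:} Given nodes $u$ and $v$, add two detours
$v\to x\to u$ and $v\to y\to u$. A round trip between $x$ and $y$ must now make
two round trips between $u$ and $v$. We repeat with $x,y$ in place of $u,v$,
making later edges so heavy that they create no shortcuts.

\subsection{Construction}

Let $n=2k+2$ and $L=\alpha n$. Level $i$ has two nodes $u_i,v_i$, for
$0\le i\le k$ (see Figure~\ref{fig:gadgets}, left).
\begin{itemize}
\item Join $u_0$ and $v_0$ in both directions by edges of weight $1$.
\item For $i\ge1$, add the paths $v_{i-1}\to u_i\to u_{i-1}$ and
$v_{i-1}\to v_i\to u_{i-1}$. All four edges have weight $L^i$.
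\end{itemize}
Let $G_i$ be the subgraph on levels $0,\dots,i$. It is strongly connected,
since each new node has an edge to and an edge from the previous level.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,
  nd/.style={circle,fill=blue!15,minimum size=9mm,inner sep=0pt}]
\node[nd] (u) at (0,0) {$u_{i-1}$};
\node[nd] (v) at (4,0) {$v_{i-1}$};
\node[nd] (x) at (2,1.1) {$u_i$};
\node[nd] (y) at (2,2.5) {$v_i$};
\draw[->,thick] (v)--(x); \draw[->,thick] (x)--(u);
\draw[->,thick] (v)--(y); \draw[->,thick] (y)--(u);
\draw[->,dashed] (u)--node[below]{\small earlier levels}(v);
\begin{scope}[xshift=7cm]
\node[nd] (a) at (0,0) {$u_{i-1}$};
\node[nd] (b) at (4,0) {$v_{i-1}$};
\node[nd] (p) at (0,2.5) {$u_i$};
\node[nd] (m) at (2,2.5) {$m_i$};
\node[nd] (q) at (4,2.5) {$v_i$};
\draw[ultra thick] (p)--(m); \draw[ultra thick] (m)--(q);
\draw (p)--(b); \draw (m)--(a); \draw (q)--(b);
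\draw[dashed] (a)--node[below]{\small earlier levels}(b);
\end{scope}
\end{tikzpicture}
\caption{One level of the directed construction (left) and of the undirected
construction (right).}
\label{fig:gadgets}
\end{figure}

\subsection{Analysis}

\begin{lemma}\label{lem:dirG}
A path between nodes of $G_i$ that is $\alpha$-short in $G$ stays in $G_i$.
\end{lemma}
\begin{proof}
Its endpoints are at distance less than $nL^i$ in $G$, and every edge outside
$G_i$ weighs at least $L^{i+1}=\alpha\cdot nL^i$.
\end{proof}

\begin{lemma}\label{lem:dirH}
Let $R_i=d(u_i,v_i)+d(v_i,u_i)$. Then $R_i\ge2R_{i-1}$ for $1\le i\le k$.
\end{lemma}
\begin{proof}
Write $u,v,x,y$ for $u_{i-1},v_{i-1},u_i,v_i$. By Lemma~\ref{lem:dirG},
shortest paths of $H$ between $x$ and $y$ stay in $G_i$. There, $x$ and $y$ can
be left only toward $u$ and entered only from $v$. Hence
\begin{align*}
d(x,y)&=d(x,u)+d(u,v)+d(v,y),\\
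d(y,x)&=d(y,u)+d(u,v)+d(v,x).
\end{align*}
Add these equations, and use $d(v,z)+d(z,u)\ge d(v,u)$ for $z=x$ and $z=y$.
\end{proof}

Thus $2n\,h_{\max}\ge R_k\ge2^kR_0\ge2^k\cdot2h_{\min}$, which proves
Theorem~\ref{thm:dir}.

\section{Undirected Graphs}\label{sec:undir}

\thmundir*

\paragraph{High-Level Approach:} Given nodes $u$ and $v$, add a three-node
shortest path and attach its nodes to $v$, $u$, $v$, in that order. The new
path is folded over the walk $v\leadsto u\leadsto v$, and we show that in any
preserver it is at least as long as that walk.

\subsection{Construction}

Let $n=3k+3$. Since $\alpha\varphi<\varphi^2=\varphi+1$, we can fix $L\ge1$
with $\alpha(\varphi+2/L)<\varphi+1$. The graph is as follows (see
Figure~\ref{fig:gadgets}, right).
\begin{itemize}
\item For $0\le i\le k$, level $i$ is a path $(u_i,m_i,v_i)$ whose two edges
have weight $L^i$.
\item For $i\ge1$, each node of level $i$ has one \emph{cross edge} to level
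$i-1$, of weight $\varphi L^i$. Its other end is the node's \emph{parent}. The
parents of $u_i,m_i,v_i$ are $v_{i-1},u_{i-1},v_{i-1}$, respectively.
\end{itemize}

\subsection{Analysis}

Fix $1\le i\le k$, and write $u=u_{i-1}$ and $v=v_{i-1}$.

\begin{lemma}\label{lem:undirG}
In $G$, (a) every $\alpha$-short $u_i\leadsto v_i$ path visits $m_i$, and
(b) every $\alpha$-short path from a node $x$ of level $i$ to $u$ or $v$ goes
first to the parent of $x$.
\end{lemma}
\begin{proof}
Measure weights in units of $L^i$.

(a) The distance is at most $2$. A path avoiding $m_i$ starts with one cross
edge and ends with another, so it weighs at least $2\varphi>2\alpha$.

(b) The distance is at most $\varphi+2/L$, by way of the parent. A path with any
other first edge pays at least $1$ for that edge and must still cross from
level $i$ to level $i-1$. So it weighs at least
$1+\varphi>\alpha(\varphi+2/L)$.
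\end{proof}

\begin{lemma}\label{lem:undirH}
$d(u_i,v_i)\ge2\,d(u,v)$.
\end{lemma}
\begin{proof}
Let $\delta=d(u,v)$ and $f(x)=\frac12\big(d(x,u)-d(x,v)\big)$. The triangle
inequality gives $|f(x)-f(y)|\le d(x,y)$ for all $x,y$. By
Lemma~\ref{lem:undirG}(b), shortest paths of $H$ from a node of level $i$ to
$u$ and to $v$ both pass through its parent, so $f$ takes the same value at the
node and at its parent.\footnote{This is the usual argument that projection
onto a gated set is nonexpansive; see \cite{DS87}.}
The values of $f$ at $u_i,m_i,v_i$ are therefore $\delta/2,-\delta/2,\delta/2$.
By Lemma~\ref{lem:undirG}(a),
\[
d(u_i,v_i)=d(u_i,m_i)+d(m_i,v_i)\ge\delta+\delta.\qedhere
\]
\end{proof}

The nodes $u_k,v_k$ are joined by a two-edge path, and $u_0,v_0$ are not
adjacent. Thus
$2h_{\max}\ge d(u_k,v_k)\ge2^kd(u_0,v_0)\ge2^k\cdot2h_{\min}$, which proves
Theorem~\ref{thm:undir}.

\section{Two-Sided Stretch in DAGs}\label{sec:dag}

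\thmdag*

\subsection{Construction}

Let $n=3k+4$ and $L=2\alpha_G$. The nodes are $1,\dots,n$. Include every edge
$(i,i+1)$, with weight $L^i$, and every edge $(i,i+2)$, with weight $1$.

\subsection{Analysis}

For $1\le i\le 3k+1$, consider the paths $P_i=(i,i+1,i+3)$ and
$Q_i=(i,i+2,i+3)$.

\begin{lemma}\label{lem:dagG}
$w_H(Q_i)>\alpha_H\cdot w_H(P_i)$.
\end{lemma}
\begin{proof}
We have $w(P_i)\le2L^i$. Every other $i\leadsto i+3$ path uses the edge
$(i+2,i+3)$, of weight $L^{i+2}>\alpha_G\cdot2L^i$. So $P_i$ is the only
$\alpha_G$-short path between its endpoints in $G$. It follows that in $H$ the
path $P_i$ is shortest and $Q_i$ is not $\alpha_H$-short.
\end{proof}

For $0\le j\le k$, let $I_j=\{k+1-j,\dots,k+1+2j\}$ and
$T_j=\sum_{i\in I_j}w_H(P_i)$.

\begin{lemma}
$T_{j+1}>\alpha_H\cdot T_j$ for $0\le j<k$.
\end{lemma}
\begin{proof}
The first edge of $Q_i$ lies on $P_{i-1}$ and its second edge lies on
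$P_{i+2}$. If $i\in I_j$, then both of these indices are in $I_{j+1}$. The
paths $Q_i$ are pairwise edge-disjoint, so
$T_{j+1}\ge\sum_{i\in I_j}w_H(Q_i)$. Now apply Lemma~\ref{lem:dagG}.
\end{proof}

Thus $2n\,h_{\max}\ge T_k\ge\alpha_H^kT_0\ge\alpha_H^k\cdot2h_{\min}$, which
proves Theorem~\ref{thm:dag}.

\end{document}
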